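\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\chis}[1]{\chi_{s}'(#1)}
\newcommand{\chils}[1]{\chi_{s,l}'(#1)}
\newcommand{\coef}[2]{\mathrm{coef}(#1;\,#2)}
\newcommand{\F}{\mathbb{F}}
\newenvironment{proofclaim}{\noindent\emph{Proof.}\ }{\hfill$\blacklozenge$\par\medskip}

\begin{document}

\title{\bf List strong edge-coloring of subcubic graphs:\\ a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{strong edge-coloring} of a graph, each color class is an induced matching.
Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a proved that a graph of maximum degree at most $3$
has such a coloring from arbitrary lists of size $10$, which is best possible.
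The known proofs combine a case analysis of short cycles with several computer calculations.

We give a short proof that can be checked entirely by hand.
The small configurations are removed by one consequence of Hall's theorem.
All remaining cycles are removed together by the Combinatorial Nullstellensatz:
modulo $2$, the required coefficient is the trace of a linear map, which we read from a table with six rows.
\end{abstract}

\section{Introduction}

Two distinct edges of a graph \emph{see} each other if they share an endvertex or some edge joins an endvertex of one to an endvertex of the other.
An edge-coloring is \emph{strong} if edges that see each other always have different colors,
and the \emph{strong chromatic index} $\chis{G}$ is the minimum number of colors in such a coloring of $G$.
Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{Erd88}) conjectured that $\chis{G}\le \frac54\Delta(G)^2$.
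For \emph{subcubic} graphs, those with $\Delta(G)\le 3$, the optimal bound was found in the early 1990s.

\begin{theorem}[Andersen~\cite{And92}; Hor\'ak, Qing, and Trotter~\cite{HQT93}]
\label{thm:ord}
Every subcubic graph $G$ satisfies $\chis{G}\le 10$.
\end{theorem}

Ten colors are needed for $K_{3,3}$ with one edge subdivided, since its ten edges all see each other.

\subsection{The list version}

Suppose that each edge $e$ has a list $L(e)$ of colors.
A \emph{strong $L$-edge-coloring} is a strong edge-coloring in which every edge gets a color from its own list.
The \emph{list strong chromatic index} $\chils{G}$ is the smallest $k$ such that this is possible whenever all lists have size at least $k$.
For subcubic graphs, Dai, Wang, Yang, and Yu~\cite{DWYY18} obtained the bound $11$, and the bound $10$ in the planar case.
Theorem~\ref{thm:ord} was later extended to lists in full.

\begin{theorem}[Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{LMSS24}]
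\label{thm:main}
Every subcubic graph $G$ satisfies
$$\chils{G}\le 10\,.$$
\end{theorem}

A second proof was given by Tang and Bi~\cite{TB25}.
Both proofs quote from~\cite{DWYY18} that a minimal counterexample is cubic and has girth at least $6$.
There, $4$-cycles are split into six configurations, some with further subcases, and $5$-cycles need a MATLAB calculation.
Both proofs then use Mathematica for $6$-cycles, and again for longer cycles.

\subsection{A shorter proof}

We prove Theorem~\ref{thm:main} from Hall's theorem and the Combinatorial Nullstellensatz alone, with no machine calculation.
As in the earlier proofs, we delete a cycle and extend a coloring of the rest. There are three changes.

First, we treat $5$-cycles before $4$-cycles, and both become direct applications of one lemma.
The lemma adapts the argument of Erd\H{o}s, Rubin, and Taylor~\cite{ERT80} for $K_{2,\dots,2}$:
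give two non-conflicting edges the same color when possible, and otherwise use Hall's theorem.
This alternative also underlies the treatment of $4$-cycles in~\cite{DWYY18}.

Second, $6$-cycles need no polynomial of their own.
A $6$-cycle differs from a longer one only when it lies in three paths of length $3$ with common ends,
and that configuration reduces to list coloring $K_{3,2,2,2}$.

Third, we evaluate the one remaining coefficient by hand.
The monomial is the one found in~\cite{LMSS24} and used also in~\cite{TB25}, and the polynomial $x+y$ that is passed along the cycle appears in both papers.
Our contribution here is to work modulo $2$ with symmetric functions of pairs of variables, where the coefficient is a very small trace computation.
Traces were used for coefficients of other graph polynomials by Li, Shao, Petrov, and Gordeev~\cite{LSPG}.

Section~\ref{sec:prel} collects the tools, Section~\ref{sec:upper} contains the proof, and Section~\ref{sec:conc} states a remaining problem.

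\section{Preliminaries}
\label{sec:prel}

Graphs are finite and simple.
An edge $uv$ sees exactly the other edges incident with a vertex of $(N(u)\cup N(v))\setminus\{u,v\}$.
In a subcubic graph it therefore sees at most $12$ edges.

A \emph{partial coloring} of $G$ gives some edges colors from their lists so that edges seeing each other in $G$ get different colors.
A strong $L$-edge-coloring of an induced subgraph is a partial coloring of $G$.
For a non-colored edge $e$, the set $A(e)$ of \emph{available} colors consists of the colors of $L(e)$ that appear on no edge seen by $e$.
A partial coloring \emph{extends} if it can be completed to a strong $L$-edge-coloring of $G$.
We write $\coef{P}{M}$ for the coefficient of a monomial $M$ in a polynomial $P$.

\begin{theorem}[Hall~\cite{Hal35}]
\label{thm:hall}
Finite sets $A_1,\dots,A_n$ have distinct representatives if and only if $|\bigcup_{i\in I}A_i|\ge |I|$ for all $I\subseteq\{1,\dots,n\}$.
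\end{theorem}

\begin{theorem}[Combinatorial Nullstellensatz~\cite{Alo99}]
\label{thm:null}
Let $P\in\mathbb{Q}[z_1,\dots,z_n]$ have degree $d_1+\dots+d_n$, and let $\coef{P}{z_1^{d_1}\cdots z_n^{d_n}}\ne0$.
If $A_i\subseteq\mathbb{Q}$ and $|A_i|>d_i$ for each $i$, then $P$ is non-zero at some point of $A_1\times\dots\times A_n$.
\end{theorem}

The next lemma is our tool for all small configurations.

\begin{lemma}
\label{lem:pairs}
Let the non-colored edges of a partial coloring be divided into \emph{pairs} $(a_1,b_1),\dots,(a_m,b_m)$ and \emph{singles} $c_1,\dots,c_r$,
where $a_j$ does not see $b_j$. Suppose that, for every $j$,
\begin{enumerate}[\rm(i)]
\item $|A(a_j)|\ge m$ and $|A(c_j)|\ge m+j$;
\item $|A(a_j)|+|A(b_j)|\ge 2m+r$;
\item $A(b_j)$ meets fewer than $|A(b_j)|$ of the sets $A(b_i)$ with $i\ne j$.
\end{enumerate}
Then the coloring extends. Condition {\rm(iii)} is automatic when $|A(b_j)|\ge m$.
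\end{lemma}

\begin{proof}
We use induction on $m$.
If some $a_j$ and $b_j$ have a common available color, give it to both.
Every other edge loses at most this color, so (i) and (ii) hold with $m-1$ in place of $m$.
So does (iii), because $A(b_i)$ can shrink only if it met $A(b_j)$. Hence the coloring extends.

Otherwise the two sets of each pair are disjoint, and we check Hall's condition for a non-empty set $X$ of non-colored edges.
If $X$ contains a whole pair, the condition follows from (ii).
So let $X$ contain at most one edge of each pair.
If $X$ contains a single, and $c_j$ is the one with the largest index, then $|X|\le m+j\le|A(c_j)|$.
If $X$ contains no single but some $a_j$, then $|X|\le m\le |A(a_j)|$.
Finally, if $X\subseteq\{b_1,\dots,b_m\}$, then by (iii) we can choose distinct available colors for its edges one at a time.
Thus Theorem~\ref{thm:hall} applies.
\end{proof}

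It also gives the known fact that $K_{3,2,\dots,2}$ with $q$ parts is $q$-choosable (see Gravier and Maffray~\cite{GM98}).
We include the deduction.

\begin{lemma}
\label{lem:triple}
Let the non-colored edges be divided into $q$ parts, one triple and $q-1$ pairs, so that edges in the same part do not see each other.
If each of these edges has at least $q$ available colors, then the coloring extends.
\end{lemma}

\begin{proof}
We use induction on $q$.
If one color is available for all edges of some part, use it on that part.
We then finish by induction if the part is a pair, and by Lemma~\ref{lem:pairs} with $m=q-1$, $r=0$ if it is the triple.
So assume that no part has such a color.

If two edges of the triple have a common available color, give it to both.
The third edge keeps $q$ colors, and in each pair at most one edge loses a color.
Hence Lemma~\ref{lem:pairs} applies with $m=q-1$, $r=1$.

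Otherwise the sets of available colors within each part are pairwise disjoint.
A set of edges whose largest intersection with a part has size $i$ then has at most $iq$ edges and at least $iq$ available colors,
so Theorem~\ref{thm:hall} applies.
\end{proof}

\section{Upper bound of ten colors}
\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a subcubic graph with as few vertices as possible that has no strong $L$-edge-coloring for some lists $L(e)$ of size $10$.
In each claim below we delete some vertices, color the remaining graph by minimality, and get a contradiction by showing that this partial coloring extends.

\begin{claim}
\label{cl:reg}
Every vertex of $G$ has degree $3$.
\end{claim}

\begin{proofclaim}
Delete a vertex of degree at most $2$.
Each of the at most two non-colored edges sees at most $6+2$ colored edges.
It thus has two available colors, and the coloring extends.
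\end{proofclaim}

We fix some notation for an induced cycle $C=v_0\dots v_{k-1}$, with indices modulo $k$.
Let $u_i$ be the neighbor of $v_i$ outside $C$, and put $x_i=v_iv_{i+1}$ and $y_i=v_iu_i$.
Call $u_i$ \emph{double} if it has more than one neighbor on $C$.
After deleting $V(C)$ and coloring the rest, the non-colored edges are the $x_i$ and the $y_i$.
The colored edges seen by $x_i$ are incident with $u_i$ or $u_{i+1}$.
Those seen by $y_i$ are among the at most six edges incident with the two neighbors of $u_i$ other than $v_i$. Therefore
\begin{equation}
\label{eq:lists}
|A(x_i)|\ge 6\qquad\text{and}\qquad |A(y_i)|\ge4\,.
\end{equation}
The first bound increases by one for each of $u_i,u_{i+1}$ that is double, and the second increases to $7$ if $u_i$ is double.

\begin{claim}
\label{cl:3}
$G$ has no triangle.
\end{claim}

\begin{proofclaim}
By~\eqref{eq:lists}, we can give distinct colors to $y_0,y_1,y_2,x_0,x_1,x_2$ in this order.
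\end{proofclaim}

It follows that all $4$-cycles and $5$-cycles are induced, and that no vertex has three neighbors on such a cycle.

\begin{claim}
\label{cl:5}
$G$ has no $5$-cycle.
\end{claim}

\begin{proofclaim}
Let $C$ be a $5$-cycle.
If $u_i$ is not double, then $x_{i+2}$ does not see $y_i$, and $|A(x_{i+2})|+|A(y_i)|\ge10$.
We distinguish cases by the number of distinct double vertices.

\smallskip\noindent{\bf Case 1.} \emph{There is no double vertex.}
Suppose that two of the edges $y_i$, say $y_0$ and $y_2$, do not see each other and have a common available color.
Give it to both. Each $x_i$ keeps five colors and each remaining $y_i$ keeps three.
So Lemma~\ref{lem:pairs} applies to the pairs $(x_3,y_1)$, $(x_0,y_3)$, $(x_1,y_4)$ and the singles $x_2,x_4$.

Otherwise $A(y_i)$ meets $A(y_j)$, for $i\ne j$, only when $y_i$ sees $y_j$.
We apply Lemma~\ref{lem:pairs} to the five pairs $(x_{i+2},y_i)$.
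Condition (iii) could fail only if some $y_i$ saw all four other $y_j$ and had just four available colors.
But if $y_i$ sees $y_{i+2}$, then the non-colored edge $y_{i+2}$ is one of the at most six edges counted for $y_i$ in~\eqref{eq:lists}, so $|A(y_i)|\ge5$.

\smallskip\noindent{\bf Case 2.} \emph{There is one double vertex, say $u_0=u_2$.}
Apply Lemma~\ref{lem:pairs} to the pairs $(x_3,y_1)$, $(x_0,y_3)$, $(x_1,y_4)$ and the singles $y_0,y_2,x_2,x_4$.
Each of these singles has at least seven available colors.

\smallskip\noindent{\bf Case 3.} \emph{There are two double vertices, by symmetry $u_0=u_2$ and $u_1=u_3$.}
Each of $y_0,y_1,y_2,y_3,x_3,x_4$ has at least seven available colors, and each of $x_0,x_2$ has at least eight.
If $u_0u_1\notin E(G)$, then $y_0$ does not see $y_3$.
Lemma~\ref{lem:pairs} applies to the pairs $(x_1,y_4)$, $(y_0,y_3)$ and the singles $y_1,y_2,x_3,x_4,x_0,x_2$.
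If $u_0u_1\in E(G)$, then this is the only colored edge seen by $x_0$ or $x_2$, so both have at least nine available colors.
Lemma~\ref{lem:pairs} applies to the pair $(x_1,y_4)$ and the singles $y_0,y_1,y_2,y_3,x_3,x_4,x_0,x_2$.
\end{proofclaim}

\begin{claim}
\label{cl:4}
$G$ has no $4$-cycle.
\end{claim}

\begin{proofclaim}
Let $C$ be a $4$-cycle, and let $d$ be the number of $j\in\{0,1\}$ with $u_j=u_{j+2}$. Then $|A(x_i)|\ge6+d$ for all $i$.
If $u_j\ne u_{j+2}$, then these vertices are non-adjacent by Claim~\ref{cl:5}, so $y_j$ does not see $y_{j+2}$.
Apply Lemma~\ref{lem:pairs} to these $2-d$ pairs $(y_j,y_{j+2})$, taking as singles the other $2d$ edges $y_i$ followed by $x_0,\dots,x_3$.
Here $2m+r=8$, $m+2d\le4$, and $m+r=6+d$, so the conditions hold.
\end{proofclaim}

\begin{claim}
\label{cl:theta}
No two vertices of $G$ are joined by three internally disjoint paths of length~$3$.
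\end{claim}

\begin{proofclaim}
Suppose that there are such paths, with consecutive edges $e_j,f_j,g_j$ for $j=1,2,3$, where the $e_j$ have a common end.
Their union is an induced subgraph by Claims~\ref{cl:3} and~\ref{cl:4}.
Delete its eight vertices and color the rest.
Each of the six edges leaving the subgraph sees five of the nine path edges, and hence at most seven other edges.
So we can color these six edges greedily.

Each path edge sees six other path edges, and hence at most six colored edges. It thus has at least four available colors.
Lemma~\ref{lem:triple} now applies to the parts $\{f_1,f_2,f_3\}$, $\{e_1,g_2\}$, $\{e_2,g_3\}$, $\{e_3,g_1\}$.
\end{proofclaim}

\begin{claim}
\label{cl:all}
$G$ has no cycle.
\end{claim}

\begin{proofclaim}
Let $C$ be a shortest cycle. It is induced and has length $k\ge6$.
The vertices $u_i$ are distinct, since otherwise there is a cycle of length at most $\lfloor k/2\rfloor+2<k$.
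An edge $u_iu_j$ would give a cycle shorter than $C$ unless $k=6$ and $j=i+3$, and Claim~\ref{cl:theta} excludes that case.
So two non-colored edges see each other only if they are adjacent or joined by an edge of $C$.

Regard the colors as rational numbers and the non-colored edges as variables.
All conflicts are then recorded by $P=F_0F_1\cdots F_{k-1}$, where
$$
F_i=(x_i-y_i)\,(x_i-x_{i+1})(x_i-y_{i+1})\,(x_i-x_{i+2})(x_i-y_{i+2})\,(y_i-x_{i+1})(y_i-y_{i+1})\,.
$$
Both $P$ and the monomial
$$
M=x_0^2y_0^2\cdot x_1^5y_1^3\cdot x_2^5y_2^3\cdot x_3^4y_3^3\cdot x_4^5y_4^3\cdot\prod_{i=5}^{k-1}x_i^4y_i^3
$$
have degree $7k$. By~\eqref{eq:lists} and Theorem~\ref{thm:null}, it suffices to show that $\coef{P}{M}$ is odd.
From now on we compute over $\F_2$.

\medskip\noindent{\bf Step 1.} \emph{The coefficient is a trace.}
We cut the cycle open: stop reducing indices modulo $k$, so that $x_k,y_k,x_{k+1},y_{k+1}$ are four new variables,
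and let $\tilde P$ be the resulting product $F_0\cdots F_{k-1}$.
Let $V=\F_2[s,p,s',p']$. For $g\in V$, write $g[i]$ for the result of substituting
$$
s=x_i+y_i,\qquad p=x_iy_i,\qquad s'=x_{i+1}+y_{i+1},\qquad p'=x_{i+1}y_{i+1}\,.
$$
The polynomial $F_i$ is symmetric in $x_{i+1},y_{i+1}$ and also in $x_{i+2},y_{i+2}$.
Hence there are linear maps $\Phi_{a,b}\colon V\to V$, independent of $i$,
such that the coefficient of $x_i^ay_i^b$ in $g[i]\,F_i$, viewed as a polynomial in $x_i,y_i$, is $(\Phi_{a,b}\,g)[i+1]$. Put
$$
R=\Phi_{2,2},\qquad T=\Phi_{5,3},\qquad U=\Phi_{4,3},\qquad \Phi=U^{k-5}\,T\,U\,T\,T\,R\,.
$$
The variables $x_i,y_i$ do not occur in $F_j$ for $j>i$, so we may extract coefficients for $i=0,1,\dots,k-1$ in turn.
This shows that the coefficient of $M$ in $g[0]\,\tilde P$, a polynomial in the four new variables, is $(\Phi g)[k]$.

Write $\tilde P=\sum_g g[k]\,P_g$, where $g$ runs over finitely many monomials of $V$ and no $P_g$ contains a new variable.
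The image of $\Phi$ lies in the span of these monomials, and the coefficient of $g$ in $\Phi g$ is $\coef{g[0]\,P_g}{M}$.
Closing the cycle again gives $P=\sum_g g[0]\,P_g$. Therefore
$$
\coef{P}{M}=\operatorname{tr}\Phi\,,
$$
where the trace may be computed on any subspace containing the image of $\Phi$.

\medskip\noindent{\bf Step 2.} \emph{The maps $R$, $T$, and $U$.}
Directly from the definition, for $f,f'\in\F_2[s,p]$ we have
\begin{equation}
\label{eq:shift}
\Phi_{a,b}\bigl(f(s,p)\,f'(s',p')\bigr)=\Phi_{a,b}(f)\cdot f'(s,p)\,.
\end{equation}
Let $h_m\in\F_2[s,p]$ express $(x^{m+1}+y^{m+1})/(x+y)$ in terms of $s=x+y$ and $p=xy$. Thus
$$
h_0=1,\qquad h_1=s,\qquad h_2=s^2+p,\qquad h_3=s^3,
$$
and the products $p^nh_m$ form a basis of $\F_2[s,p]$.
Let $\beta_j$ be the coefficient of $t^j$ in $t^2+st+p$, and let $\alpha_j$ be its coefficient in $(t^2+st+p)(t^2+s't+p')$. So
$$
(\beta_0,\beta_1,\beta_2)=(p,\,s,\,1),\qquad
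(\alpha_0,\dots,\alpha_4)=(pp',\ sp'+ps',\ p+p'+ss',\ s+s',\ 1),
$$
and all other $\alpha_j,\beta_j$ are zero. Then
$$
F_i=(x_i+y_i)\Bigl(\sum_j\alpha_j[i+1]\,x_i^j\Bigr)\Bigl(\sum_j\beta_j[i+1]\,y_i^j\Bigr).
$$
Since $(x+y)\,p^nh_m=x^{m+n+1}y^n+x^ny^{m+n+1}$, we get
$$
\Phi_{a,b}(p^nh_m)=\alpha_{a-m-n-1}\,\beta_{b-n}+\alpha_{a-n}\,\beta_{b-m-n-1}\,.
$$
In particular, $R(p^nh_m)=0$ if $m+n\ge2$, while $T(h_m)=0$ and $U(h_m)=\beta_{2-m}$ for all $m$.
The same formula gives the other values we need:
\begin{align*}
R(1)&=ps+h_2s', & R(s)&=p^2+pss', & R(p)&=p^2s',\\
T(p)&=s', & T(ps)&=p'+ss', & T(ph_2)&=sp'+ps',\\
T(p^2)&=sp'+h_2s', & T(p^2s)&=s^2p'+pss', & T(p^3)&=psp'+p^2s'.
\end{align*}

\medskip\noindent{\bf Step 3.} \emph{The trace is $1$.}
Let $W$ be the span of the elements $p^nh_m$ and $p^nh_mp'$. We first show that $U$ maps $V$ into $W$.
For $f\in\F_2[s,p]$, the variables $s',p'$ enter $U(f)$ only through the factor $x^2+s'x+p'$, so $U(f)$ is a combination of $1,s',p'$ over $\F_2[s,p]$.
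The coefficient of $s'$ is the coefficient of $x^3y^3$ in a product $(x+y)H$ with $H$ symmetric in $x,y$.
It is the sum of the equal coefficients of $x^2y^3$ and $x^3y^2$ in $H$, so it vanishes.
By~\eqref{eq:shift}, we get $U(V)\subseteq W$. As $k\ge6$, the image of $\Phi$ lies in $W$.

The map $R$ annihilates all but six of the basis elements of $W$.
The table follows these six, using Step~2.
Each entry is obtained from its left neighbor by the map at the head of its column, and a row stops when it reaches $0$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c|c|c}
g & R & T & T & U & T & U\\ \hline
1 & ps+h_2s' & p'+ss' & 0 & & & \\
s & p^2+pss' & ps' & ss' & h_2+p & s' & s\\
p & p^2s' & (h_2+p)p'+(h_3+ps)s' & sp'+h_2s' & 0 & & \\
p' & p^2s+ph_2s' & 0 & & & & \\
sp' & p^3+p^2ss' & (h_3+ps)p'+ph_2s' & h_2p' & p^2 & sp'+h_2s' & 0\\
pp' & p^3s' & (ph_2+p^2)p'+p^2ss' & h_3p' & 0 & &
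\end{array}
$$
For example, by~\eqref{eq:shift},
$$T(p^2+pss')=T(p^2)+s\,T(ps)=(sp'+h_2s')+s(p'+ss')=ps'\,.$$
Since $U(s)=s$, the remaining $k-6$ applications of $U$ change nothing.
So $\Phi$ fixes $s$ and annihilates every other basis element of $W$.
Hence $\operatorname{tr}\Phi=1$, and the coloring extends.
\end{proofclaim}

A graph with all degrees equal to $3$ contains a cycle, so Claims~\ref{cl:reg} and~\ref{cl:all} contradict each other.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The proof above is combinatorial except for Claim~\ref{cl:all}.
That claim concerns a cycle of length at least $6$ with one pendant edge at each vertex,
with six colors available on each cycle edge and four on each pendant edge.
The Nullstellensatz shows that a strong edge-coloring exists, but our argument does not say how to choose the colors.

\begin{problem}
Find a short direct procedure for choosing these colors that works for every cycle length at least $6$.
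\end{problem}

\end{document}
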